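\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathcal I}

\title[Hurwitz determinants and strings of higher order]
{Hurwitz Determinants and the Inverse Problem\\ for Strings of Higher Order:\\
Reconstruction, Convergence Rate, and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

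\begin{abstract}
A string of order $n$ is the equation $y^{(n)}=zy\mu$, where $\mu$ is a positive
measure. Determinantal formulas for $\mu$ in terms of spectral data are known for
finitely many point masses in orders two and three. An explicit formula is obtained
here in every order, for every finite measure whose absolutely continuous part
charges each interval. Atoms and singular parts are allowed. Position and accumulated
mass are limits of ratios of two generalized Hurwitz determinants formed from $n$
spectra. The same ratios reconstruct the weights of cyclic first-order systems,
including the Euler--Bernoulli beam with integrable density and compliance.

Each ratio is a sum of entries of positive bidiagonal factors. It is also the mean
value of an unknown coefficient at a random point. Two complementary inequalities for
totally nonnegative matrices show that this point concentrates exponentially fast.

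When the logarithms of the weights have bounded variation, $N$ Taylor coefficients
give interior reconstruction with error $\mathrm O((\log N/N)^{1/4})$. The formula is
logarithmically stable under errors in the data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A string of order $n$ is the equation $y^{(n)}=zy\mu$ on $[0,1]$, with spectral
parameter $z$ and a finite positive mass distribution $\mu$. The inverse problem asks
for a procedure that computes $\mu$ from spectral data. For $n=2$, Stieltjes' ratios
of Hankel determinants do this for point masses, and Krein's theory covers general
measures \cite{KacKrein,DymMcKean}. Lundmark and Szmigielski found determinantal
formulas for finitely many masses when $n=3$, and raised the question of extending
Krein's solution to cubic strings with other mass distributions
\cite[Introduction]{LS}; see also \cite{KLS}.

For $n\ge3$, no reconstruction procedure seems to be available when the mass is
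neither discrete nor smooth. A density with a single jump is already in this
situation. This paper gives such a procedure in every order, for all masses whose
absolutely continuous part charges each interval. The contributions are a closed
formula, an error bound for finitely many data, and a stability estimate.

\medskip\noindent
\emph{Reconstruction.}
Let $y_i$ be the solution whose derivative of order $n-i$ equals one at $x=0$, the
other initial values being zero. Write
\[
 y_i(1;z)=\sum_{r\ge0}c_{n-i+rn}z^r,\qquad i\in\{1,\dots,n\}.
\]
Each of these functions is the canonical product over one spectrum. For
$j\in\{1,\dots,n\}$, $\alpha\ge2$ and $b\ge1$, put
\begin{equation}\label{eq:kappa}
 \kappa_j(\alpha,b)\coloneqq
 \frac{\det\bigl[c_{n(\alpha+v)-j-u}\bigr]_{u\in\{-1,1,2,\dots,b-1\},\ v\in\{0,\dots,b-1\}}}
      {\det\bigl[c_{n(\alpha+v)-j-u}\bigr]_{u\in\{0,1,2,\dots,b-1\},\ v\in\{0,\dots,b-1\}}}.
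\end{equation}
These are minors of a generalized Hurwitz matrix in the sense of \cite{GoodmanSun}.
Let $\alpha,b\to\infty$ with $(1+b/\alpha)^{-1/n}\to1-\theta$, where $0<\theta<1$.
Let $x_\theta$ be the point at which $\int_0^x(\mu')^{1/n}$ reaches the fraction
$\theta$ of its total value. Then
\[
 \kappa_n(\alpha,b)\longrightarrow x_\theta,\qquad
 \kappa_1(\alpha,b)\longrightarrow\mu([0,x_\theta]),
\]
the second limit holding when $x_\theta$ is not an atom
(Corollary~\ref{cor:strings}). Thus the two ratios trace the graph of the
distribution function of $\mu$, singular part included. The result is a special case
of Theorem~\ref{thm:main}, which treats $n$ independent integrable weights.

The established theory in higher order is due to Leibenzon and Yurko
\cite{Leibenzon,Yurko}. Bondarenko and her coauthors extended it to distributional
lower-order coefficients, with results on reconstruction, recovery from few spectra,
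and stability \cite{Bondarenko2022,GYB,Bondarenko2026}. In these works the leading
coefficient and the weight equal one. Reducing a string to that form requires a
Liouville transformation, and therefore derivatives of the density. Classical results
for beams concern smooth coefficients or discrete models \cite{Barcilon,Gladwell}.
In order two, convergence of discrete reconstructions is studied in
\cite{BDK,Tourigny}.

\medskip\noindent
\emph{Bidiagonal factors and concentration.}
The starting point is an idea of Ma\~nas \cite{Manas}. There, positive bidiagonal
factors are removed one at a time from a banded totally positive matrix. Ratios of
neighboring minors of the signed inverse become partial sums of positive series
determined by the factors. For Toeplitz matrices they are ratios of rectangular Schur
polynomials, and their limits give the roots of the symbol. Lam and Pylyavskyy had
used limits of minor ratios to extract factors from periodic matrices \cite{LP}.

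In both works the order of the minors stays fixed, and the limits detect discrete
parameters. A continuous mass distribution requires a growing number of small
factors. The ratio \eqref{eq:kappa} is a sum of entries of $b$ such factors, and it
also equals the mean of the unknown coefficient at a random point
(Proposition~\ref{prop:means}). The main step is to prove that this point concentrates
(Proposition~\ref{prop:tail}). Minors of order $b$ are known only up to a factor
$\ee^{\mathrm o(b^2)}$. Hadamard's inequality converts this coarse information into a
lower bound for one entry of one factor, and the factorization converts that into an
upper bound for an entry of the other factor.

Displacing an endpoint of an extreme path in order to locate that path is the idea
behind the tangent method of Colomo and Sportiello \cite{ColomoSportiello}, made
rigorous for the ice model by Aggarwal \cite{Aggarwal}. For constant weights the
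random point is a corner entry of a random Young tableau; compare \cite{PittelRomik}.

\medskip\noindent
\emph{Convergence rate and stability.}
If the logarithms of the weights have bounded variation, the error in
\eqref{eq:kappa} is $\mathrm O((\log\alpha/\alpha)^{1/4})$ on compact interior
intervals (Theorem~\ref{thm:rate}). This class contains layered media. Data known
with accuracy $\delta$ give an error of order
$((\log\log\delta^{-1})^2/\log\delta^{-1})^{1/4}$ (Theorem~\ref{thm:stability}).
The exponent $1/4$ is not claimed to be optimal. Purely singular masses are outside
the scope of the formula.

Section~\ref{sec:factors} constructs the factors, Section~\ref{sec:reconstruction}
proves the formula, and Section~\ref{sec:stability} makes it quantitative.

\section{Cyclic systems and positive bidiagonal factors}\label{sec:factors}

The Taylor coefficients of a cyclic system form a periodic totally nonnegative
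matrix. This section describes its minors and extracts the bidiagonal factors whose
entries add up to \eqref{eq:kappa}.

\subsection{Systems and spectral data}

Fix $n\ge2$ and $L>0$. A \emph{cyclic system} consists of nonnegative weights
$h_j\in L^1[0,L]$, $j\in\ZZ$, with $h_{j+n}=h_j$, and the equations
\begin{equation}\label{eq:system}
 y_1'=zh_1y_n,\qquad y_j'=h_jy_{j-1}\quad(j\in\{2,\dots,n\}).
\end{equation}
Put
\[
 H_j(t)\coloneqq\int_0^th_j,\qquad g\coloneqq(h_1\cdots h_n)^{1/n},\qquad
 \tau(t)\coloneqq\int_0^tg,\qquad \tau_*\coloneqq\tau(L).
\]
Throughout, $\tau_*>0$. The parameter $t$ can be changed without altering the
spectral data, so the unknown is the curve $(H_1,\dots,H_n)$.

For a word $\omega=(\omega_1,\dots,\omega_m)$ of integers, define
\[
 \II_\omega(s,t)\coloneqq\int_{s<t_1<\dots<t_m<t}
 \prod_{i=1}^mh_{\omega_i}(t_i)\dd t_1\cdots\mathrm dt_m .
\]
Let $X(s,t)$ be the unit upper triangular matrix indexed by $\ZZ$ with
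$X_{u,v}(s,t)\coloneqq\II_{(u+1,\dots,v)}(s,t)$ for $u<v$. Write $X\coloneqq X(0,L)$
and $c_k\coloneqq X_{-k,0}$. Periodicity gives
\begin{equation}\label{eq:hurwitz}
 X_{u,rn}=c_{rn-u},\qquad u,r\in\ZZ .
\end{equation}

By Picard iteration, the solution of \eqref{eq:system} whose initial value is the
$i$th coordinate vector satisfies
\[
 y_n(L)=\varphi_i(z)\coloneqq\sum_{r\ge0}c_{n-i+rn}z^r .
\]
Since $c_k\le(\sum_{j=1}^nH_j(L))^k/k!$, this entire function has order at most
$1/n<1$. Also $c_{n-i}>0$, because all weights are positive on a common set of
positive measure. Hadamard's factorization theorem gives
\begin{equation}\label{eq:spectra}
 \varphi_i(z)=c_{n-i}\prod_{\lambda}(1-z/\lambda).
\end{equation}
Here $\lambda$ runs, with multiplicities, over the eigenvalues of \eqref{eq:system}
under the conditions $y_k(0)=0$ for $k\ne i$ and $y_n(L)=0$. Hence $n$ spectra and the
static constants $c_1,\dots,c_{n-1}$ give the whole sequence $(c_k)$ through
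elementary symmetric functions.

\begin{example}[Strings and beams]\label{ex:strings}
Given a finite positive measure $\mu$ on $[0,1]$, put $L\coloneqq1+\mu([0,1])$ and
$x(t)\coloneqq\sup\{x\in[0,1]:x+\mu([0,x))\le t\}$. The choice
\[
 H_1(t)=t-x(t),\qquad H_2(t)=\dots=H_n(t)=x(t)
\]
turns \eqref{eq:system} into $y^{(n)}=zy\mu$, with $y_{n-k}=y^{(k)}$. An atom
corresponds to an interval on which only $H_1$ increases. If $\mu'$ denotes the
density of the absolutely continuous part, then
$\tau(t)=\int_0^{x(t)}(\mu')^{1/n}\dd x$. The static constants are $c_k=1/k!$ for
$k<n$, so the spectra alone determine the data.

Reversing the order of integration shows that $\varphi_i=\psi^{(i-1)}(1)$, where
$\psi$ solves the reflected string with
$\psi(0)=\dots=\psi^{(n-2)}(0)=0$ and $\psi^{(n-1)}(0)=1$. For $n=3$, the quotients
$\varphi_2/\varphi_1$ and $\varphi_3/\varphi_1$ are the two Weyl functions of
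\cite{LS}, up to the sign of $z$ and an affine change of variable.

The beam equation $(ru'')''=z\varrho u$ is the case $n=4$ with
$(h_1,h_2,h_3,h_4)=(\varrho,1,1/r,1)$. Only integrability of $\varrho$ and $1/r$ is
needed.
\end{example}

\subsection{Minors and particle histories}

Square brackets denote intervals of integers when used as index sets. The minor of a
matrix $Y$ with row set $I$ and column set $J$ is $\Delta_{I,J}(Y)$, and
$\Delta_{I,J}\coloneqq\Delta_{I,J}(X)$. A matrix is \emph{totally nonnegative} (TN)
when all its minors are nonnegative. For a finite unit upper triangular matrix, put
$Y^\sharp\coloneqq\Sigma Y^{-1}\Sigma$, where $\Sigma\coloneqq\operatorname{diag}[(-1)^i]$.
Three classical facts will be used; see \cite{FallatJohnson}.

\begin{enumerate}
\item[(T1)] The determinant of a square TN matrix is at most the product of its
diagonal entries.
\item[(T2)] Jacobi's identity gives
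$\Delta_{I,J}(Y^\sharp)=\Delta_{J^{\mathrm c},I^{\mathrm c}}(Y)$. Thus $Y^\sharp$ is
TN when $Y$ is, and $Y^\sharp_{u,v}=\Delta_{[u,v-1],[u+1,v]}(Y)$ for $u<v$. Also
$(YZ)^\sharp=Z^\sharp Y^\sharp$.
\item[(T3)] Suppose the last column of a TN matrix vanishes above row $i-1$ and is
positive in row $i$. Subtract from row $i-1$ the multiple of row $i$ that annihilates
its last entry. The result is TN \cite{Whitney}.
\end{enumerate}

Place particles at the sites of a finite set $I\subset\ZZ$. A \emph{history} from $I$
to $J$ is a sequence of steps ending at $J$, each moving one particle from a site
$v-1$ to the vacant site $v$. Its word lists the arrival sites and has length
$m=\sum J-\sum I$. The following lemma is a form of the Karlin--McGregor formula
\cite{KarlinMcGregor}.

\begin{lemma}[Minors as sums over histories]\label{lem:histories}
For sets $I,J$ of equal size,
$\Delta_{I,J}(X(s,t))=\sum_\omega\II_\omega(s,t)$, where $\omega$ runs over the words
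of histories from $I$ to $J$. In particular, $X$ is TN, and $\Delta_{I,J}>0$ whenever
$I\le J$ componentwise.
\end{lemma}
\begin{proof}
The entries satisfy $\partial_tX_{u,v}=h_vX_{u,v-1}$. Differentiating column by column
gives
\[
 \partial_t\Delta_{I,J}(X(s,t))=\sum_{v\in J,\ v-1\notin J}h_v(t)\,
 \Delta_{I,(J\setminus\{v\})\cup\{v-1\}}(X(s,t)).
\]
Since $X(s,s)$ is the identity, iteration gives the formula. A history exists when
$I\le J$, and every $\II_\omega(0,L)$ is positive because $\tau_*>0$.
\end{proof}

A superscript $0$ refers to the system with $L=1$ and all weights equal to one. Thus
$X^0_{u,v}=1/(v-u)!$, and $m!\,\Delta^0_{I,J}$ counts histories. For
$K\subset[i,\infty)$ with $r$ elements,
\begin{equation}\label{eq:vandermonde}
 \Delta^0_{[i,i+r-1],K}=
 \frac{\prod_{v<v',\ v,v'\in K}(v'-v)}{\prod_{v\in K}(v-i)!}.
\end{equation}
Indeed, after column $v$ is multiplied by $(v-i)!$, row $u$ is a monic polynomial of
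degree $u-i$ in $v$.

\subsection{Successive extraction}

Fix a column set $J=\{\nu_1<\dots<\nu_b\}$ with $\nu_1\ge2$, and put
\begin{equation}\label{eq:data}
 a\coloneqq\nu_1,\qquad N\coloneqq\nu_b,\qquad I\coloneqq[0,b-1],\qquad
 \vartheta\coloneqq1-\prod_{\nu\in J}\frac{\nu}{\nu+1}.
\end{equation}
Note that $\vartheta\le b/a$. Choose an integer $p$ with $1\le p\le\min(a/2,b)$, and
put $W\coloneqq[-p,p-1]$. Let $J_r$ consist of the $r$ largest elements of $J$.

The next lemma removes one bidiagonal factor for each column in $J$. The algebra is
Neville elimination \cite{GascaPena}. As in \cite{Manas}, the resulting zero pattern
leaves a single term in the Cauchy--Binet formula.

\begin{lemma}[Positive factors determined by a column set]\label{lem:extraction}
The rows $[-p,b-1]$ of $X$ factor as $AB$, with the following properties.
\begin{enumerate}
\item $A$ is unit upper triangular and $A^\sharp=U_b\cdots U_1$. Each $U_r$ is unit
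upper bidiagonal, with an entry $w_r(i)>0$ in position $(i-1,i)$ for $-p<i\le b-r$,
and zeros in the remaining superdiagonal positions.
\item The restrictions of $A$ and $B$ to $W\times W$ are unit upper triangular and TN.
\item For $I'\subset[-p,b-1]$ with $b$ elements, and $K\subset W$ with $k\le p$
elements,
\begin{equation}\label{eq:oneterm}
 \frac{\Delta_{I',J}}{\Delta_{I,J}}=\Delta_{I',I}(A),\qquad
 \frac{\Delta_{[-k,b-1],K\cup J}}{\Delta_{I,J}}=\Delta_{[-k,-1],K}(B).
\end{equation}
\end{enumerate}
For constant weights, with $\nu=\nu_{b-r+1}$,
\begin{equation}\label{eq:w0}
 w^0_r(i)=\frac1{\nu-i+1}\prod_{\nu'\in J_{r-1}}\frac{\nu'-i}{\nu'-i+1}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Elimination.}
Let $Y^{(0)}$ be the given rows of $X$. Suppose that, for $i\le b-r$, row $i$ of
$Y^{(r-1)}$ vanishes on $J_{r-1}$ and equals row $i$ of $X$ plus a combination of the
next $r-1$ rows. With $\nu=\nu_{b-r+1}$, row operations in a determinant give
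\begin{equation}\label{eq:pivot}
 Y^{(r-1)}_{i,\nu}=\frac{\Delta_{[i,i+r-1],J_r}}{\Delta_{[i+1,i+r-1],J_{r-1}}}>0,
 \qquad -p\le i\le b-r .
\end{equation}
Positivity follows from Lemma~\ref{lem:histories}. Put
$w_r(i)\coloneqq Y^{(r-1)}_{i-1,\nu}/Y^{(r-1)}_{i,\nu}$ and
$Y^{(r)}\coloneqq\Sigma U_r\Sigma\,Y^{(r-1)}$. This subtracts $w_r(i)$ times row $i$
from row $i-1$, and establishes the inductive hypothesis for the next step. Set
$B\coloneqq Y^{(b)}$ and $A\coloneqq U_1^\sharp\cdots U_b^\sharp$. Then $AB=Y^{(0)}$
and (1) holds. Formula \eqref{eq:w0} follows from \eqref{eq:pivot} and
\eqref{eq:vandermonde}.

\emph{Total nonnegativity.}
The matrix $A$ is TN by (T2). For $B$, retain only the columns $W\cup J$ and discard
each column of $J$ once it has been used. Step $r$ then acts on the last remaining
column. Performed from top to bottom, it is a sequence of operations of type (T3).
This proves (2).

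\emph{The two identities.}
The columns $J$ of $B$ vanish in all rows of negative index. Cauchy--Binet therefore
gives $\Delta_{I',J}=\Delta_{I',I}(A)\Delta_{I,J}(B)$, and $I'=I$ shows that
$\Delta_{I,J}(B)=\Delta_{I,J}$. Since $A$ is unit upper triangular, $X$ and $B$ have
the same minors on the rows $[-k,b-1]$. The submatrix of $B$ with these rows and the
columns $K\cup J$ is block triangular, which gives the second identity.
\end{proof}

Choose a history from $I$ to $J$, together with its step times
$t_1<\dots<t_m$, with probability density
$\Delta_{I,J}^{-1}\prod_ih_{\omega_i}(t_i)$. Let $T$ be the time at which the leftmost
particle first moves. Entries of both factors are mean values with respect to $T$.

\begin{proposition}[Entries of the factors as means]\label{prop:means}
For $1\le k\le p$,
\begin{equation}\label{eq:means}
 A_{-k,0}=\EE\,X_{-k,0}(0,T),\qquad
 B^\sharp_{-k,0}=\EE\,X^\sharp_{-k,0}(T,L),
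\end{equation}
where signed inverses are taken on $W$. In particular,
\begin{equation}\label{eq:firstmean}
 \frac{\Delta_{\{-1\}\cup[1,b-1],J}}{\Delta_{I,J}}=\sum_{r=1}^bw_r(0)=\EE\,H_0(T).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:oneterm}, $A_{-k,0}=\Delta_{\{-k\}\cup[1,b-1],J}/\Delta_{I,J}$. A history
for the numerator is a history from $I$ with $k$ additional steps, which bring the
leftmost particle from $-k$ to $0$. These steps cannot meet another particle. They
need only occur in order and before $T$. Integration over their times gives
$X_{-k,0}(0,T)$.

Similarly, (T2) and \eqref{eq:oneterm} give
$B^\sharp_{-k,0}=\Delta_{[-k,b-1],[-k+1,0]\cup J}/\Delta_{I,J}$. Now there are $k$
additional particles, each making one step. The first can enter site $0$ only after
$T$, and each of the others must wait for its right neighbor. Integration gives
$\II_{(0,-1,\dots,-k+1)}(T,L)=X^\sharp_{-k,0}(T,L)$.

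Finally, superdiagonal entries add under multiplication of unit upper triangular
matrices. Thus $A_{-1,0}=\sum_rw_r(0)$.
\end{proof}

\section{Concentration and the reconstruction formula}\label{sec:reconstruction}

By \eqref{eq:firstmean}, it remains to locate $T$. The first two subsections bound
certain minors of $B$ and $A^\sharp$ from below. The third turns these bounds into
upper bounds for the means \eqref{eq:means}, and hence for both tails of $T$.

\subsection{Comparison with constant weights}

The \emph{discrepancy} $D$ of a word is the largest difference, over all its prefixes,
between the numbers of letters in two residue classes modulo $n$. A word of
consecutive integers, increasing or decreasing, has $D\le1$. Each particle in a
history arrives at consecutive sites, so the word of a history has $D\le|I|$.

Suppose $\tau(t)>\tau(s)$. A pair $(\eta,C)$ is \emph{admissible} on $[s,t]$ if every
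word of length $m$ and discrepancy $D$ satisfies
\begin{equation}\label{eq:admissible}
 \left|\log\frac{m!\,\II_\omega(s,t)}{(\tau(t)-\tau(s))^m}\right|\le\eta m+CD .
\end{equation}
Write $\|f\|_{\mathrm{BV}}$ for the sum of the supremum of $|f|$ and the total
variation of $f$. Let $\mathcal B(V)$ be the class of systems with positive weights
such that $\|\log(h_j/g)\|_{\mathrm{BV}}\le V$ for every $j$, after modification on a
null set.

\begin{lemma}[Iterated integrals of balanced words]\label{lem:balanced}
Suppose $\tau(t)>\tau(s)$. For every $\eta>0$ there is $C$ such that $(\eta,C)$ is
admissible on $[s,t]$. For a system in $\mathcal B(V)$, the pair $(0,nV)$ is
admissible on every interval.
\end{lemma}
\begin{proof}
\emph{Summation by parts.}
Let $f_j=f_{j+n}$ satisfy $\|f_j\|_{\mathrm{BV}}\le V$ and $\sum_{j=1}^nf_j=0$. Let
$S_j(i)$ be the number of letters congruent to $j$ among $\omega_1,\dots,\omega_i$,
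minus the number congruent to $1$. Then $|S_j(i)|\le D$. For $t_1<\dots<t_m$,
\[
 \Bigl|\sum_{i=1}^mf_{\omega_i}(t_i)\Bigr|
 =\Bigl|\sum_{j=1}^n\sum_{i=1}^mf_j(t_i)\bigl(S_j(i)-S_j(i-1)\bigr)\Bigr|\le nVD .
\]
Writing $h_j=(h_j\ee^{-f_j})\ee^{f_j}$ gives
\begin{equation}\label{eq:gauge}
 \ee^{-nVD}\Bigl(\int_s^t\min_jh_j\ee^{-f_j}\Bigr)^m\le m!\,\II_\omega(s,t)\le
 \ee^{nVD}\Bigl(\int_s^t\max_jh_j\ee^{-f_j}\Bigr)^m .
\end{equation}
In $\mathcal B(V)$, take $f_j=\log(h_j/g)$. Both integrands then equal $g$.

\emph{Integrable weights.}
For $0<\delta<1$, put $h_j^\delta\coloneqq\min(\max(h_j,\delta),1/\delta)$, let
$g^\delta$ be their geometric mean, and take $f_j=\log(h_j^\delta/g^\delta)$. Then
$h_j\ee^{-f_j}=g^\delta h_j/h_j^\delta\le1+\sum_{i=1}^nh_i$, and this function tends
to $g$ almost everywhere as $\delta\downarrow0$. Both integrals in \eqref{eq:gauge}
therefore tend to $\tau(t)-\tau(s)$. For fixed $\delta$, approximate the bounded
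functions $f_j$ almost everywhere by uniformly bounded step functions with zero sum.
Dominated convergence gives step functions for which both integrals are within a
factor $\ee^{\eta}$ of $\tau(t)-\tau(s)$. Apply \eqref{eq:gauge} to them.
\end{proof}

If $(\eta,C)$ is admissible on $[0,L]$, summation over histories gives
\begin{equation}\label{eq:compare}
 \ee^{-\eta m-C|I'|}\,\tau_*^m\Delta^0_{I',J'}\le\Delta_{I',J'}\le
 \ee^{\eta m+C|I'|}\,\tau_*^m\Delta^0_{I',J'},\qquad m=\sum J'-\sum I' .
\end{equation}

\subsection{Two block minors}

Keep the notation \eqref{eq:data}, and choose
\begin{equation}\label{eq:eps}
 0<\varepsilon\le\tfrac17\min(\vartheta,1-\vartheta),\qquad
 p\coloneqq\lfloor\varepsilon a\rfloor\ge1 .
\end{equation}
Then $p\le a/2$ and $p\le\vartheta a\le b$, as Lemma~\ref{lem:extraction} requires.
For $q\ge1$ and $l\ge0$ with $l+q\le p$, define
\[
 \square(Y)\coloneqq\Delta_{[-q,-1],[l-q,l-1]}(Y),\qquad
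 d_{l,q}\coloneqq\square(X^0)=\prod_{s=0}^{q-1}\frac{s!}{(l+s)!}.
\]

\begin{lemma}[Lower bounds for the block minors]\label{lem:blocks}
Let $(\eta,C)$ be admissible on $[0,L]$, and put $\gamma\coloneqq4(\eta N^2+CN)/q$.
Then
\begin{align*}
 \square(B)&\ge\ee^{-q\gamma}\bigl((1-\vartheta-6\varepsilon)\tau_*\bigr)^{lq}d_{l,q},&
 \square(A^\sharp)&\ge\ee^{-q\gamma}\bigl((\vartheta-6\varepsilon)\tau_*\bigr)^{lq}d_{l,q}.
\end{align*}
\end{lemma}
\begin{proof}
\emph{Reduction to constant weights.}
By \eqref{eq:oneterm}, and by (T2) applied on $[-q,l-1]$,
\[
 \square(B)=\frac{\Delta_{[-q,b-1],[l-q,l-1]\cup J}}{\Delta_{I,J}},\qquad
 \square(A^\sharp)=\frac{\Delta_{[-q,l-q-1]\cup[l,b-1],J}}{\Delta_{I,J}}.
\]
Each minor involves at most $2N$ particles and $2N^2$ steps. Each numerator has $lq$
more steps than the denominator. By \eqref{eq:compare}, both ratios are at least
$\ee^{-q\gamma}\tau_*^{lq}$ times their values for constant weights. It remains to
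bound those values. Put $\pi(i)\coloneqq\prod_{\nu\in J}(\nu-i)/(\nu-i+1)$, so that
$\pi(p)\le\pi(0)=1-\vartheta$.

\emph{The first block.}
Formula \eqref{eq:vandermonde} gives
\[
 \square(B^0)=d_{l,q}\prod_{\nu\in J}\prod_{s=1}^q\frac{\nu-l+s}{\nu+s}
 \ge d_{l,q}\prod_{\nu\in J}\Bigl(\frac{\nu-l}{\nu}\Bigr)^q\ge d_{l,q}\,\pi(p)^{lq}.
\]
The last step writes $(\nu-l)/\nu$ as a telescoping product of $l$ factors, each at
least $(\nu-p)/(\nu-p+1)$. Concavity of the logarithm gives
$\log(1+1/(\nu-p))\le\frac a{a-p}\log(1+1/\nu)$ for $\nu\ge a$. Hence
$\pi(p)\ge\pi(0)^{1+2\varepsilon}$. Since $v^{1+\beta}\ge v-\beta/\ee$ for $0<v\le1$
and $\beta\ge0$, it follows that $\pi(p)\ge1-\vartheta-\varepsilon$.

\emph{The second block.}
Let $\overline w_r$ be the right side of \eqref{eq:w0} at $i=p$. These numbers satisfy
$\overline w_r\le2/a$, and their sum telescopes to $1-\pi(p)\ge\vartheta$. For
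$r\le b-l$ and $-q<i<l$, formula \eqref{eq:w0} gives
\[
 w_r^0(i)\ge\frac{\nu-p+1}{\nu+p+1}\,\overline w_r\ge
 u_r\coloneqq(1-2\varepsilon)\overline w_r .
\]
Put $S\coloneqq\sum_{r\le b-l}u_r$. Then
$S\ge\vartheta-2\varepsilon-2l/a\ge\vartheta-4\varepsilon$.

Expand $\square(U_b^0\cdots U_1^0)$ by Cauchy--Binet. A term describes $q$ particles,
starting at $-1,\dots,-q$ and making $l$ steps each. Let $\beta_{s,v}$ be the position
in the product of the factor used for step $v$ of the particle starting at $-s$. The
conditions are
\begin{equation}\label{eq:bins}
 \beta_{s,v}<\beta_{s,v+1},\qquad \beta_{s,v}\le\beta_{s+1,v}.
\end{equation}
Retain the terms that use only factors with $r\le b-l$, and replace their entries by
$u_r$. Divide $[0,S)$ into half-open intervals of lengths $u_r$, in the order of the
factors. The resulting lower bound is the volume of the set of arrays $(t_{s,v})$ in
$[0,S)$ whose interval numbers satisfy \eqref{eq:bins}.

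Each interval has length at most $2/a$. The set therefore contains every array
$t_{s,v}=t'_{s,v}+2(v-1)/a$, where $t'$ increases in both indices and takes values in
$[0,S-2l/a)$. By Lemma~\ref{lem:histories} for constant weights, these arrays have
volume $d_{l,q}(S-2l/a)^{lq}$. Finally, $S-2l/a\ge\vartheta-6\varepsilon$.
\end{proof}

\subsection{Tail bounds}

When a product of TN matrices is known, a large minor of the second factor forces a
small entry in the first.

\begin{lemma}[A complementary bound]\label{lem:complement}
Let $p=k+l$, with $l\ge0$, $1\le q\le k$ and $2q\le p$. Let $Y=FG$, where $F$ and $G$
are unit upper triangular TN matrices indexed by $W$. Suppose that $y>0$,
\[
 Y_{u,v}\le\ee^\gamma\frac{\tau_*^{v-u}}{(v-u)!}\quad(0\le v-u\le p),\qquad
 \square(G)\ge\ee^{-q\gamma}(y\tau_*)^{lq}d_{l,q}.
\]
Then
\[
 F_{-k,0}\le\ee^{3\gamma}\binom pq^2\frac{\tau_*^k}{k!}\cdot\frac1{\binom pky^l}.
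\]
\end{lemma}
\begin{proof}
For $s<q$, one has $(l+s)!/s!\le l!\binom{l+q}q\le l!\binom pq$. By (T1), there is
$s\in\{1,\dots,q\}$ such that
\[
 G_{-s,l-s}\ge\square(G)^{1/q}\ge\frac{\ee^{-\gamma}(y\tau_*)^l}{l!\binom pq}.
\]
The minor of $F$ with rows $-k,-s$ and columns $-s,0$ gives
$F_{-k,0}\le F_{-k,-s}F_{-s,0}$; this is trivial when $s=k$. All terms of the product
$FG$ are nonnegative, so $F_{-k,-s}G_{-s,l-s}\le Y_{-k,l-s}$ and
$F_{-s,0}\le Y_{-s,0}$. Therefore
\[
 F_{-k,0}\le\frac{Y_{-k,l-s}Y_{-s,0}}{G_{-s,l-s}}
 \le\ee^{3\gamma}\frac{\tau_*^k}{y^l}\binom pq\binom ps\frac{l!}{p!}.
\]
Use $\binom ps\le\binom pq$ and $l!/p!=1/(k!\binom pk)$.
\end{proof}

\begin{proposition}[Both tails of the first step]\label{prop:tail}
Assume \eqref{eq:eps}, and let $q$ be an integer with $1\le q\le\varepsilon p$. Let
$(\eta,C)$ be admissible on $[0,L]$, and put
\begin{equation}\label{eq:rho}
 \rho\coloneqq(p+1)\Bigl(\frac{\ee p}q\Bigr)^{2q}
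 \exp\Bigl(\frac{16(\eta N^2+CN)}q\Bigr)(1+\varepsilon)^{-p}.
\end{equation}
\begin{enumerate}
\item If $\tau(t)\ge(\vartheta+7\varepsilon)\tau_*$ and $(\eta,C)$ is also admissible
on $[0,t]$, then $\PP(T\ge t)\le\rho$.
\item If $\tau(t)\le(\vartheta-7\varepsilon)\tau_*$ and $(\eta,C)$ is also admissible
on $[t,L]$, then $\PP(T\le t)\le\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), take
\[
 (Y,F,G)=(X,A,B),\qquad \sigma=\tau(t)/\tau_*,\qquad y=1-\vartheta-6\varepsilon .
\]
In case (2), take
\[
 (Y,F,G)=(X^\sharp,B^\sharp,A^\sharp),\qquad \sigma=1-\tau(t)/\tau_*,\qquad
 y=\vartheta-6\varepsilon .
\]
All matrices are restricted to $W$. In both cases $Y=FG$, $y>0$,
$\sigma\ge7\varepsilon$, and $1+\varepsilon\le\sigma+y\le2$.

Put $k\coloneqq\lfloor(p+1)\sigma/(\sigma+y)\rfloor$ and $l\coloneqq p-k$. This is the
index of a largest term in the binomial expansion of $(\sigma+y)^p$, so
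\begin{equation}\label{eq:mode}
 \binom pk\sigma^ky^l\ge\frac{(1+\varepsilon)^p}{p+1}.
\end{equation}
Moreover, $k\ge3\varepsilon p-1\ge q$ and $2q\le p$.

Let $\gamma$ be as in Lemma~\ref{lem:blocks}. Then $\gamma\ge\eta p+C$. Each entry of
$X$ or $X^\sharp$ is the integral of one word with discrepancy at most one. Thus
\eqref{eq:admissible} gives the first hypothesis of Lemma~\ref{lem:complement}, and
Lemma~\ref{lem:blocks} gives the second.

Let $\mathsf P$ be the probability to be bounded. The function
$X_{-k,0}(0,\cdot)$ is nondecreasing and $X^\sharp_{-k,0}(\cdot,L)$ is nonincreasing.
In either case, \eqref{eq:means} and \eqref{eq:admissible} imply
\[
 F_{-k,0}\ge\mathsf P\,\ee^{-\gamma}\frac{(\sigma\tau_*)^k}{k!}.
\]
Comparison with Lemma~\ref{lem:complement} gives
$\mathsf P\le\ee^{4\gamma}\binom pq^2/(\binom pk\sigma^ky^l)$. Now use
\eqref{eq:mode} and $\binom pq\le(\ee p/q)^q$.
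\end{proof}

\subsection{The reconstruction formula}

Fix $j\in\{1,\dots,n\}$ and apply the preceding results to the shifted weights
$(h_{i+j})_{i\in\ZZ}$, with
\begin{equation}\label{eq:Jchoice}
 J=\{n(\alpha+v)-j:0\le v\le b-1\}.
\end{equation}
By \eqref{eq:hurwitz}, the two minors in \eqref{eq:firstmean} are the determinants in
\eqref{eq:kappa}. Hence the denominator there is positive and
\begin{equation}\label{eq:kappamean}
 \kappa_j(\alpha,b)=\EE\,H_j(T).
\end{equation}
Comparing $\sum_{\nu\in J}\log(1+1/\nu)$ with an integral gives
\begin{equation}\label{eq:theta}
 \vartheta=\theta_{\alpha,b}+\mathrm O(1/\alpha),\qquad
 \theta_{\alpha,b}\coloneqq1-(1+b/\alpha)^{-1/n}.
\end{equation}
For $0<\theta<1$, let $[t_\theta^-,t_\theta^+]$ be the set on which
$\tau=\theta\tau_*$. It is a single point $t_\theta$ except for countably many
$\theta$.

\begin{theorem}[Reconstruction by Hurwitz determinants]\label{thm:main}
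Let a cyclic system have integrable nonnegative weights and $\tau_*>0$. Let
$\alpha\to\infty$, with $b=b(\alpha)$ chosen so that
$\theta_{\alpha,b}\to\theta\in(0,1)$. Then, for every $j\in\{1,\dots,n\}$,
\[
 H_j(t_\theta^-)\le\liminf\kappa_j(\alpha,b)\le\limsup\kappa_j(\alpha,b)\le
 H_j(t_\theta^+).
\]
In particular, $\kappa_j(\alpha,b)\to H_j(t_\theta)$ whenever the level set is a
point. If $\tau$ is strictly increasing, these limits parametrize the whole curve
$(H_1,\dots,H_n)$ on $(0,L)$.
\end{theorem}
\begin{proof}
The ratio $b/\alpha$ has a finite limit, so $N\le Ra$ for some fixed $R$. Also
$a\to\infty$ and $\vartheta\to\theta$.

Fix $t>t_\theta^+$. Choose $\varepsilon>0$ so small that, for large $\alpha$, both
\eqref{eq:eps} and $\tau(t)\ge(\vartheta+7\varepsilon)\tau_*$ hold. Put
$\xi\coloneqq\log(1+\varepsilon)$. Choose $\beta\in(0,\varepsilon)$ with
$2\beta\log(\ee/\beta)<\xi/4$, and set $q\coloneqq\lfloor\beta p\rfloor$. Next choose
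$\eta>0$ with $16\eta R^2/(\beta\varepsilon^2)<\xi/4$. Lemma~\ref{lem:balanced}
supplies $C$ such that $(\eta,C)$ is admissible on $[0,L]$ and $[0,t]$. None of
$\varepsilon,\beta,\eta,C$ depends on $\alpha$. Thus \eqref{eq:rho} gives
\[
 \limsup_{\alpha\to\infty}\frac{\log\rho}p\le2\beta\log\frac\ee\beta+
 \frac{16\eta R^2}{\beta\varepsilon^2}-\xi<-\frac\xi2 .
\]
By Proposition~\ref{prop:tail}(1), $\PP(T\ge t)$ tends to zero exponentially fast. The
same choices and part (2) show that $\PP(T\le t)\to0$ for $t<t_\theta^-$. Since $H_j$
is continuous and nondecreasing, \eqref{eq:kappamean} proves the assertion.
\end{proof}

\begin{corollary}[Strings of arbitrary order]\label{cor:strings}
Let $\mu$ be a finite positive measure on $[0,1]$ whose absolutely continuous part
gives positive mass to every interval. Form $(c_k)$ from the $n$ spectra in
\eqref{eq:spectra}. Define $x_\theta$ by
$\int_0^{x_\theta}(\mu')^{1/n}=\theta\int_0^1(\mu')^{1/n}$. In the limit of
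Theorem~\ref{thm:main},
\[
 \kappa_n(\alpha,b)\longrightarrow x_\theta,\qquad
 \mu([0,x_\theta))\le\liminf\kappa_1(\alpha,b)\le\limsup\kappa_1(\alpha,b)\le
 \mu([0,x_\theta]).
\]
These limits give $\mu([0,x])$ at every $x\in(0,1)$ that is not an atom, and hence give
$\mu$ on $[0,1)$.
\end{corollary}
\begin{proof}
In Example~\ref{ex:strings}, the level set $[t_\theta^-,t_\theta^+]$ is the set on
which $x(t)=x_\theta$. There $H_n=x_\theta$, while $H_1$ increases from
$\mu([0,x_\theta))$ to $\mu([0,x_\theta])$. The map $\theta\mapsto x_\theta$ is a
bijection of $(0,1)$.
\end{proof}

An atom at $x=1$ does not affect the data. For a beam with positive integrable
$\varrho$ and $1/r$, the ratios $\kappa_4$, $\kappa_3$ and $\kappa_1$ tend to
$x_\theta$, $\int_0^{x_\theta}1/r$ and $\int_0^{x_\theta}\varrho$, respectively.

\begin{example}[Constant weights]
For $L=1$ and $h_j=1$, summing \eqref{eq:w0} at $i=0$ gives
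$\kappa_j(\alpha,b)=\vartheta$ exactly. For instance, with $n=j=\alpha=b=2$ and
$c_k=1/k!$,
\[
 \kappa_2(2,2)=\frac{c_3^2-c_1c_5}{c_2c_3-c_1c_4}=\frac{7/360}{1/24}=\frac7{15}
 =1-\frac23\cdot\frac45 .
\]
\end{example}

\begin{remark}[Intervals on which $\tau$ is constant]
For general systems, the interval in Theorem~\ref{thm:main} cannot be removed. Let
$n\ge3$. On some subinterval, let only $h_2$, then only $h_3$, then only $h_2$ be
nonzero, with integrals $1,2,1$. Interchanging the roles of $h_2$ and $h_3$ changes
the curve but not $X$. Indeed, both pieces give the value $2$ to the integrals of the
words $(2)$, $(3)$ and $(2,3)$, and no other increasing word of consecutive integers
contributes, up to periodicity.
\end{remark}

\section{Convergence rate and stability}\label{sec:stability}

In $\mathcal B(V)$ the parameter $\eta$ can be taken to be zero, so $\varepsilon$ may
decrease with $\alpha$. A string belongs to one of these classes when $\mu$ has a
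density whose logarithm has bounded variation. A beam does when $\log\varrho$ and
$\log r$ have bounded variation. In $\mathcal B(V)$ the function $\tau$ is strictly
increasing, and
\begin{equation}\label{eq:lipschitz}
 |H_j(t)-H_j(t')|\le\ee^V|\tau(t)-\tau(t')| .
\end{equation}

\subsection{Finitely many coefficients}

The ratio \eqref{eq:kappa} involves only the coefficients $c_k$ with
$k\le n(\alpha+b)$. When $\theta_{\alpha,b}$ stays away from $1$, their number is
comparable to $\alpha$.

\begin{theorem}[Error of the reconstruction]\label{thm:rate}
Let $0<\theta_0<1/2$. There are $K$ and $\alpha_0$, depending only on $n,V,\theta_0$,
such that every system in $\mathcal B(V)$ satisfies
\[
 |\kappa_j(\alpha,b)-H_j(t_\theta)|\le K\tau_*\Bigl(\frac{\log\alpha}\alpha\Bigr)^{1/4},
 \qquad\theta=\theta_{\alpha,b},
\]
whenever $\alpha\ge\alpha_0$ and $\theta_0\le\theta_{\alpha,b}\le1-\theta_0$.
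\end{theorem}
\begin{proof}
For the set \eqref{eq:Jchoice}, $a$ is comparable to $\alpha$ and $N\le Ra$, with $R$
depending only on $n$ and $\theta_0$. Take
\[
 (\eta,C)=(0,nV),\qquad
 \varepsilon\coloneqq K_0\Bigl(\frac{\log a}a\Bigr)^{1/4},\qquad
 q\coloneqq\Bigl\lfloor\Bigl(\frac a{\log a}\Bigr)^{1/2}\Bigr\rfloor ,
\]
with $K_0\ge1$ to be fixed. For large $a$, condition \eqref{eq:eps} holds by
\eqref{eq:theta}, and $\varepsilon p\sim K_0^2(a\log a)^{1/2}$ exceeds $q$. The
logarithms of the first three factors in \eqref{eq:rho} add up to at most
$K_1(a\log a)^{1/2}$, where $K_1$ depends only on $n,V,R$. Also
$p\log(1+\varepsilon)\ge\frac12K_0^2(a\log a)^{1/2}$ for large $a$. Choosing
$K_0^2=2K_1+2$ gives $\rho\le1/a$.

Apply Proposition~\ref{prop:tail} at the two points where
$\tau=(\vartheta\pm7\varepsilon)\tau_*$. It gives
$\EE|\tau(T)-\vartheta\tau_*|\le(7\varepsilon+2/a)\tau_*$. Combine this with
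\eqref{eq:kappamean}, \eqref{eq:theta} and \eqref{eq:lipschitz}.
\end{proof}

\subsection{Errors in the data}

The determinants in \eqref{eq:kappa} are very small, but their ratio is controlled by
the inverse of one matrix. Its entries are again ratios of minors, to which
\eqref{eq:compare} applies.

\begin{theorem}[Logarithmic stability]\label{thm:stability}
Let $0<\theta_0<1/2$ and $\Lambda\ge1$. There are positive constants
$\chi,K,\delta_0$, depending only on $n,V,\theta_0,\Lambda$, with the following
property. Let a system in $\mathcal B(V)$ satisfy $\Lambda^{-1}\le\tau_*\le\Lambda$.
For $0<\delta<\delta_0$ and $\theta\in[\theta_0,1-\theta_0]$, put
\[
 \alpha\coloneqq\Bigl\lfloor\chi\,\frac{\log\delta^{-1}}{\log\log\delta^{-1}}\Bigr\rfloor,
 \qquad b\coloneqq\bigl\lceil\alpha\bigl((1-\theta)^{-n}-1\bigr)\bigr\rceil .
\]
Let $\widetilde c_k$ be any real numbers with $|\widetilde c_k-c_k|\le\delta$ for
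$k\le n(\alpha+b)$. Then the ratio $\widetilde\kappa_j(\alpha,b)$ formed from them is
defined, and
\[
 |\widetilde\kappa_j(\alpha,b)-H_j(t_\theta)|\le
 K\Bigl(\frac{(\log\log\delta^{-1})^2}{\log\delta^{-1}}\Bigr)^{1/4}.
\]
Consequently, if two such systems have coefficients differing by at most $\delta$,
their values $H_j(t_\theta)$ differ by at most twice this bound.
\end{theorem}
\begin{proof}
Use the shifted weights and the set \eqref{eq:Jchoice}. Let $Z$ be the submatrix of
$X$ with rows $I$ and columns $J$, and let $\mathbf r$ be row $-1$ of $X$ on these
columns. By Cramer's rule, $\kappa_j(\alpha,b)=\mathbf rZ^{-1}\mathbf e$, where
$\mathbf e$ is the first coordinate column.

\emph{The inverse for constant weights.}
One has $\nu!\,Z^0_{i,\nu}=\nu(\nu-1)\cdots(\nu-i+1)$. Let $P_\nu$ be the polynomial
of degree less than $b$ that equals one at $\nu$ and vanishes on the rest of $J$.
Then $[(Z^0)^{-1}]_{\nu,i}$ is $\nu!$ times the coefficient of
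$x(x-1)\cdots(x-i+1)$ in $P_\nu$. This coefficient is the $i$th forward difference of
$P_\nu$ at zero, divided by $i!$. The nodes are integers, so $|P_\nu|\le N^b$ on
$[0,N]$. Therefore
\[
 |[(Z^0)^{-1}]_{\nu,i}|\le N!\,(2N)^b\le(2N)^{2N}.
\]

\emph{The inverse in $\mathcal B(V)$.}
Up to sign, $[Z^{-1}]_{\nu,i}=\Delta_{I\setminus\{i\},J\setminus\{\nu\}}/\Delta_{I,J}$.
The two step counts differ by at most $N$. Thus \eqref{eq:compare}, with
$(\eta,C)=(0,nV)$, gives
\[
 |[Z^{-1}]_{\nu,i}|\le\Lambda^N\ee^{2nVb}(2N)^{2N}.
\]
The entries of $\mathbf r$ are at most $\ee^{nV+\Lambda}$, by \eqref{eq:admissible}.
Since $N=\mathrm O(\alpha)$, the Euclidean operator norms of $Z^{-1}$ and $\mathbf r$
are at most $\exp(K_2\alpha\log\alpha)$.

\emph{Perturbation.}
The changes in $Z$ and $\mathbf r$ have norm at most $b\delta$. If
$b\delta\|Z^{-1}\|\le1/2$, the perturbed matrix $\widetilde Z$ is invertible and
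$\|\widetilde Z^{-1}\|\le2\|Z^{-1}\|$. The identity
$\widetilde Z^{-1}-Z^{-1}=\widetilde Z^{-1}(Z-\widetilde Z)Z^{-1}$ then gives
\[
 |\widetilde\kappa_j(\alpha,b)-\kappa_j(\alpha,b)|\le\delta\exp(K_3\alpha\log\alpha),
\]
where $K_3\ge2K_2$ depends only on $n,V,\theta_0,\Lambda$. Choose $\chi=1/(2K_3)$. For
small $\delta$, one has $\alpha\log\alpha\le\chi\log\delta^{-1}$. The invertibility
condition then holds, and the last bound is at most $\delta^{1/2}$.

Finally, $\theta_{\alpha,b}=\theta+\mathrm O(1/\alpha)$. Apply
Theorem~\ref{thm:rate}, with $\theta_0/2$ in place of $\theta_0$, together with
\eqref{eq:lipschitz}.
\end{proof}

\section{Conclusions and outlook}

Ratios of neighboring minors, which recover roots and discrete factors when their
order is fixed, also recover continuous coefficients when their order grows. For a
string of any order whose absolutely continuous mass charges every interval, this
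gives a closed solution of the inverse problem in terms of $n$ spectra. The proof
needs no asymptotic expansion of solutions and no self-adjointness. The weights enter
only through the growth of iterated integrals of balanced words, and total
nonnegativity supplies the remaining precision.

Three questions are left open. First, the formula does not resolve intervals that
carry only singular mass, because $\tau$ is constant there. Second, for constant
weights the ratios are exact, and the exponent $1/4$ may well be an artifact of the
averaging over $q$ entries in Lemma~\ref{lem:complement}. Third, the spectra in
\eqref{eq:spectra} impose $n-1$ conditions at one end. A comparable formula in terms of
the self-adjoint spectra of a beam would require minors of a different shape.

\begin{thebibliography}{99}

\bibitem{Aggarwal}
A. Aggarwal, \emph{Arctic boundaries of the ice model on three-bundle domains},
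Inventiones Mathematicae \textbf{220} (2020), 611--671.

\bibitem{Barcilon}
V. Barcilon, \emph{On the uniqueness of inverse eigenvalue problems}, Geophysical
Journal of the Royal Astronomical Society \textbf{38} (1974), 287--298.

\bibitem{Bondarenko2022}
N. P. Bondarenko, \emph{Reconstruction of higher-order differential operators by their
spectral data}, Mathematics \textbf{10} (2022); arXiv:2208.14697.

\bibitem{Bondarenko2026}
N. P. Bondarenko, \emph{Uniform stability of higher-order inverse spectral problems},
arXiv:2606.16718 (2026).

\bibitem{BDK}
L. Borcea, V. Druskin, and L. Knizhnerman, \emph{On the continuum limit of a discrete
inverse spectral problem on optimal finite difference grids}, Communications on Pure
and Applied Mathematics \textbf{58} (2005), 1231--1279.

\bibitem{ColomoSportiello}
F. Colomo and A. Sportiello, \emph{Arctic curves of the six-vertex model on generic
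domains: the tangent method}, Journal of Statistical Physics \textbf{164} (2016),
1488--1523.

\bibitem{DymMcKean}
H. Dym and H. P. McKean, \emph{Gaussian Processes, Function Theory, and the Inverse
Spectral Problem}, Academic Press, New York, 1976.

\bibitem{FallatJohnson}
S. M. Fallat and C. R. Johnson, \emph{Totally Nonnegative Matrices}, Princeton
University Press, Princeton, NJ, 2011.

\bibitem{GascaPena}
M. Gasca and J. M. Pe\~na, \emph{Total positivity and Neville elimination}, Linear
Algebra and its Applications \textbf{165} (1992), 25--44.

\bibitem{Gladwell}
G. M. L. Gladwell, \emph{Inverse Problems in Vibration}, second ed., Kluwer,
Dordrecht, 2004.

\bibitem{GoodmanSun}
T. N. T. Goodman and Q. Sun, \emph{Total positivity and refinable functions with
general dilation}, Applied and Computational Harmonic Analysis \textbf{16} (2004),
69--89.

\bibitem{GYB}
A.-W. Guan, C.-F. Yang, and N. P. Bondarenko, \emph{A class of higher order inverse
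spectral problems}, arXiv:2402.18343 (2024).

\bibitem{KacKrein}
I. S. Kac and M. G. Krein, \emph{On the spectral functions of the string}, American
Mathematical Society Translations (2) \textbf{103} (1974), 19--102.

\bibitem{KarlinMcGregor}
S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific Journal of
Mathematics \textbf{9} (1959), 1141--1164.

\bibitem{KLS}
J. Kohlenberg, H. Lundmark, and J. Szmigielski, \emph{The inverse spectral problem for
the discrete cubic string}, Inverse Problems \textbf{23} (2007), 99--121;
arXiv:math/0611745.

\bibitem{LP}
T. Lam and P. Pylyavskyy, \emph{Total positivity in loop groups, I: Whirls and curls},
Advances in Mathematics \textbf{230} (2012), 1222--1271; arXiv:0812.0840.

\bibitem{Leibenzon}
Z. L. Leibenzon, \emph{The inverse problem of spectral analysis for higher-order
ordinary differential operators}, Trudy Moskovskogo Matematicheskogo Obshchestva
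\textbf{15} (1966), 70--144.

\bibitem{LS}
H. Lundmark and J. Szmigielski, \emph{Degasperis--Procesi peakons and the discrete
cubic string}, International Mathematics Research Papers (2005), no.~2, 53--116;
arXiv:nlin/0503036.

\bibitem{Manas}
M. Ma\~nas, \emph{Banded totally positive matrices and positive bidiagonal
factorizations: Existence, stability, and Toeplitz orthogonality}, arXiv:2610.08568
(2026).

\bibitem{PittelRomik}
B. Pittel and D. Romik, \emph{Limit shapes for random square Young tableaux}, Advances
in Applied Mathematics \textbf{38} (2007), 164--209.

\bibitem{Tourigny}
Y. Tourigny, \emph{Continued fraction solution of Krein's inverse problem},
arXiv:1101.2989 (2011).

\bibitem{Whitney}
A. M. Whitney, \emph{A reduction theorem for totally positive matrices}, Journal
d'Analyse Math\'ematique \textbf{2} (1952), 88--92.

\bibitem{Yurko}
V. A. Yurko, \emph{Method of Spectral Mappings in the Inverse Problem Theory}, VSP,
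Utrecht, 2002.

\end{thebibliography}
\end{document}
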